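\documentclass[a4paper,USenglish,numberwithinsect]{lipics}
\usepackage{amsmath,amssymb}
\newcommand{\cfl}{\chi^l_{cf}}
\newcommand{\cfr}{\chi^r_{cf}}

\title{The Price of Holes in Chromatic Guarding of Art Galleries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Polygons with holes, orthogonal polygons, art gallery problem, conflict-free coloring}

\begin{document}
\maketitle

\begin{abstract}
A set of colored point guards in a polygon is conflict-free if every point sees exactly one guard of some color. For simple orthogonal polygons with $n$ vertices and r-visibility, $\Theta(\log\log n)$ colors are needed in the worst case.

We show that holes raise this number exponentially: there are orthogonal polygons with holes that need $\Omega(\log n/\log\log n)$ colors. Since $O(\log^2 n)$ colors suffice, the worst case is $(\log n)^{\Theta(1)}$. The proof removes colors one at a time from a weighted butterfly network. For line visibility we show that the cost of holes is additive: every polygon with $n$ vertices and $h$ holes has a conflict-free guarding with $O(\log n+\log^2 h)$ colors.

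Finally, for the strong version, where no point may see two guards of equal color, we prove that monotone orthogonal polygons need $\Theta(n)$ colors under line visibility. The previous lower bound was $\Omega(\sqrt n)$.
\end{abstract}

\section{Introduction}

The Art Gallery Problem asks how many point guards are needed to see all of an $n$-vertex polygon. The worst-case answer is $\lfloor n/3\rfloor$ for simple polygons and $\lfloor n/4\rfloor$ for simple orthogonal polygons. These theorems, and their counterparts for polygons with holes, are the subject of O'Rourke's monograph \cite{OR}.

In the chromatic versions of the problem every guard has a color, and one counts colors instead of guards. A guarding is \emph{strong} if the guards seen by any one point have different colors \cite{ELV}. It is \emph{conflict-free} if every point sees exactly one guard of some color \cite{BS}. Colors model radio frequencies, and holes model free-standing obstacles. Besides line visibility one studies r-visibility, where two points of an orthogonal polygon see each other if the axis-parallel rectangle they span lies in the polygon. We write $\cfl(n,h)$ and $\cfr(n,h)$ for the worst-case number of colors in a conflict-free guarding with at most $n$ vertices and $h$ holes.

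The published bounds are as follows. B\"artschi and Suri \cite{BS} proved $\cfl(n,0)\in O(\log^2 n)$, and B\"artschi et al.\ \cite{Betal} improved this to $O(\log n)$. Hoffmann, Kriegel and Willert \cite{HKW} showed $\cfr(n,0)\in O(\log\log n)$, together with a lower bound of $\Omega(\log\log n/\log\log\log n)$ for both models. The tight bound $\cfr(n,0)\in\Theta(\log\log n)$ appears in \cite{HKSVW}. These upper bounds rely on the tree structure of a simple polygon. With holes, the sampling method of \cite{BGI,BG} gives $O(\log^2 n)$ colors in both models. For strong guarding with line visibility, Erickson and LaValle \cite{ELV} proved lower bounds of $\Omega(n)$ for simple polygons and $\Omega(\sqrt n)$ for monotone orthogonal polygons.

Our contributions are the following.
\begin{enumerate}
\item For $h\le n$ we have $\cfr(n,h)\in\Omega(\log h/\log\log h)$. In particular, the worst case over all orthogonal polygons is $\Omega(\log n/\log\log n)$, exponentially larger than for simple ones.
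\item For $h\geq 2$ we have $\cfl(n,h)\le 8\,\cfl(4n,0)+O(\log^2h)$, and hence $\cfl(n,h)\in O(\log n+\log^2h)$. So the $O(\log n)$ bound for simple polygons extends to $2^{O(\sqrt{\log n})}$ holes.
\item Strong guarding of monotone orthogonal polygons with line visibility takes $\Theta(n)$ colors in the worst case.
\end{enumerate}

The first result is the main one, and it is easiest to explain in terms of hypergraphs. In the guarding of \cite{HKW}, each point sees consecutive guards on a path of a tree of height $O(\log n)$. Intervals of such a path have a conflict-free coloring with $O(\log\log n)$ colors. Holes allow us to build $L$ levels of rectangles in which a point can lie on an \emph{arbitrary} set of levels. If colors depended only on levels, $L$ colors would be needed. Ramsey's theorem could enforce this dependence, but it would make the polygon far too large. We replace it by a weighting argument that costs only a factor $L^{O(1)}$ in size per level.

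Our rectangles are arranged as in a construction of Pach and Tardos \cite{PT}. The way we keep weights spread out over a pseudorandom gadget is inspired by the simulation theorem of Raz and McKenzie \cite{RM}. The upper bound uses a variant of the corridor decomposition of \cite{KMM} and the distinction between left and right pockets from \cite{BS}.

Section 2 contains the definitions. Upper bounds are proved in Section 3 and lower bounds in Section 4. These two sections can be read independently.

\section{Preliminaries}

\subsection{Polygons, visibility and pockets}

A polygon with $h$ holes is a compact connected region bounded by $h+1$ disjoint simple closed polygonal curves. It is simple if $h=0$. Two points of $P$ are \emph{l-visible} if the segment joining them lies in $P$. They are \emph{r-visible} if the closed axis-parallel rectangle they span lies in $P$. We use r-visibility only for orthogonal polygons. Logarithms are binary.

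Let $Q$ be a simple polygon, and let $s$ be a point of $Q$ or an edge with two convex endpoints. We write $V_Q(s)$ for the set of points that are l-visible within $Q$ from some point of $s$. The finitely many components of $Q\setminus V_Q(s)$ are the \emph{pockets} of $V_Q(s)$.

We use the following standard facts, see \cite{Gh}. The closure of a pocket $R$ is a simple polygon bounded by an arc of $\partial Q$ and by one segment, the \emph{window}. The window is not part of $R$. It lies on a line of sight from $s$, and its end nearer to $s$ is a reflex vertex of $Q$. The angles of $R$ at both ends of the window are less than $\pi$. We call $R$ a \emph{left} or \emph{right} pocket according to the side of the directed line of sight on which it is attached.

If a chord cuts $Q$ into two simple polygons, then each of them contains every segment of $Q$ that joins two of its points. So cutting along a chord does not change visibility within either part.

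\subsection{Conflict-free and strong chromatic guarding}

\begin{definition}
A chromatic guarding of $P$ is a finite set of distinct points of $P$, each with one color, that together see all of $P$. A point is \emph{served} by color $c$ if it sees exactly one guard of color $c$. The guarding is \emph{conflict-free} if every point is served by some color. It is \emph{strong} if no point sees two guards of the same color.
\end{definition}

Adding guards with new colors does not affect a point that is already served.

The \emph{trace} of a point $p$ on a set $Y$ is the set of points of $Y$ visible from $p$. Valtr \cite{Va} proved that l-visibility in a simple polygon has VC-dimension at most $23$. By the Sauer--Shelah lemma, the points of a simple polygon therefore have $O(m^{23})$ different traces on any $m$ points.

\section{Upper Bounds}

\subsection{Sampling guards}

The following argument is known from \cite{BGI,BG}. It works in both visibility models.

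\begin{lemma}\label{sample}
Let $X\subseteq P$. Let $Z_1,\dots,Z_T$ be disjoint sets of at most $m$ points each, such that every point of $X$ sees a point of every $Z_c$. Suppose that the points of $X$ have at most $N$ traces on $\bigcup_c Z_c$. If $T>8(\lceil\log m\rceil+1)\ln N$, then $X$ can be served by giving color $c$ to a subset of $Z_c$, for $c=1,\dots,T$.
\end{lemma}
\begin{proof}
Put $K=\lceil\log m\rceil+1$. Independently for each $c$, choose $i\in\{1,\dots,K\}$ uniformly and keep each point of $Z_c$ with probability $2^{-i}$. If $p$ sees $d$ points of $Z_c$, then one value of $i$ satisfies $1/4<d2^{-i}\le1/2$. For this value, $p$ is served by $c$ with probability at least $1/8$. So $p$ remains unserved with probability at most $e^{-T/(8K)}<1/N$. This event depends only on the trace of $p$, and the union bound applies.
\end{proof}

\begin{corollary}\label{rupper}
We have $\cfr(n,h)\in O(\log^2 n)$.
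\end{corollary}
\begin{proof}
The lines through the edges cut $P$ into $O(n^2)$ rectangles. Let each $Z_c$ contain one interior point of each rectangle. The trace of a point depends only on the cell, edge or vertex of this grid that contains it. Hence $N\in O(n^2)$.
\end{proof}

In the rest of this section visibility means l-visibility. We shall apply Lemma~\ref{sample} with $m$ and $N$ polynomial in $h$, and cover what remains by eight families of simple polygons.

\subsection{Partition into junctions and corridors}

Let $P$ have $h\ge1$ holes. Rotate $P$ so that no two vertices have the same height. Contracting every maximal horizontal segment of $P$ to a point gives a connected graph $\Gamma$ with $h$ independent cycles and maximum degree three.

Deleting leaves repeatedly gives a subgraph with $2h-2$ nodes of degree three. Select these nodes. If $h=1$, select instead the highest node on the cycle. On each of the three branches of $\Gamma$ at a selected node, and close to that node, cut $P$ along a maximal horizontal segment that contains no vertex. We call these segments \emph{doors}. There are at most $6h$ of them.

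The piece around a selected node is a \emph{junction}. It is a simple polygon formed by three trapezoids. Every other piece is a \emph{corridor}. A corridor corresponds to a subtree of $\Gamma$ with one or two doors. So it is a simple polygon with at most $n+4$ vertices, and the endpoints of its doors are convex vertices. Different corridors are disjoint.

A door is a \emph{top} door of a corridor if the corridor lies below it, and a \emph{bottom} door otherwise. A segment that leaves a corridor through a top door runs strictly upward. This is why we use horizontal doors.

\begin{lemma}\label{hands}
Let $d$ be a door of a corridor $Q$. Points in different left pockets of $V_Q(d)$ do not see each other within $Q$. The same holds for right pockets.
\end{lemma}
\begin{proof}
Let a segment of $Q$ join points $p_1,p_2$ of different pockets. It meets their windows in points $w_1,w_2$. These are reached from points $a_1,a_2\in d$ by the lines of sight that contain the windows. Neither $a_i$ lies on the line $\ell$ through $p_1$ and $p_2$, since otherwise $a_i$ would see $p_i$.

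Suppose that $a_1$ and $a_2$ lie on opposite sides of $\ell$. Then $d$ meets $\ell$ in a point $z$. The closed path $a_1w_1w_2a_2a_1$ lies in $Q$ and encloses the part of $\ell$ between $z$ and the segment $w_1w_2$. As $Q$ is simple, $z$ sees $p_1$, a contradiction.

So both lines of sight reach $\ell$ from the same side. Since $p_1$ and $p_2$ lie beyond opposite ends of $w_1w_2$, one pocket is left and the other is right.
\end{proof}

Next we show that four guards take care of all points that see both doors of a corridor.

\begin{lemma}\label{twodoors}
Let $Q$ be a corridor with two doors. There are infinitely many pairwise disjoint sets of at most four points of $Q$, each of which sees every point that sees both doors within $Q$.
\end{lemma}
\begin{proof}
Let the doors be $a_1a_2$ and $b_1b_2$, with boundary order $a_1,a_2,b_2,b_1$. The shortest paths in $Q$ from $a_1$ to $b_2$ and from $a_2$ to $b_1$ have a common point $x$. It is not a door endpoint, since shortest paths do not pass through convex vertices. For each door endpoint $e$, let $y_e$ be the point at distance $\varepsilon$ from $x$ on the path from $x$ to $e$. We show that these points have the required property for all small $\varepsilon$. Different values of $\varepsilon$ give disjoint sets.

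Let $p$ see a point $a$ of the first door and a point $b$ of the second. Let $R$ be a pocket of $V_Q(p)$. We make two observations.

First, $R$ contains at most one door endpoint. Indeed, the arc $R\cap\partial Q$ avoids $a$ and $b$. If it contained two door endpoints, these would be $a_1,b_1$ or $a_2,b_2$. Then both ends of the window would lie on doors, although one of them is a reflex vertex.

Second, a shortest path between two points outside $R$ avoids $R$, since it could otherwise be shortened along the window.

If $x\in R$, the second observation puts an endpoint of each of the two paths in $R$, contrary to the first. So $p$ sees $x$. By the second observation again, $y_e\in R$ implies $e\in R$.

Suppose that $p$ sees none of the points $y_e$. Then they lie in four different pockets. Also $p\ne x$, and none of them lies on the line $px$. The points of $Q$ within distance $\varepsilon$ of $x$ form a disk or a sector, which this line cuts into at most three convex parts. So two of the four points, say $y$ and $y'$, see each other and lie on the same side of the line.

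We may assume that the motions from $y$ to $x$ and from $y'$ to $x$ both turn clockwise around $p$. All segments that leave a given pocket turn around $p$ in the same sense, because its window lies on a ray from $p$. Hence the motions from $y$ to $y'$ and from $y'$ to $y$ both turn clockwise, which is impossible.
\end{proof}

\subsection{Guarding the pockets}

Name the doors of each corridor $d_1$ and $d_2$. A pocket of $V_Q(d_2)$ has \emph{exit} $d_1$, and a pocket of $V_Q(d_1)$ has exit $d_2$. A corridor with only one door counts as a left pocket with exit $d_1$ and no window. Within its corridor, a point of a pocket sees no door other than the exit.

The \emph{type} of a pocket records whether it is left or right, whether its exit is $d_1$ or $d_2$, and whether its exit is a top or a bottom door. There are eight types.

\begin{lemma}\label{types}
If a segment of $P$ joins points in pockets of the same type, then the two pockets coincide and the segment lies in their corridor.
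\end{lemma}
\begin{proof}
Let the points be $p$ and $p'$, in corridors $Q$ and $Q'$. By symmetry assume that the exits are top doors. Suppose that $pp'\not\subseteq Q$. Then the segment leaves $Q$ through the exit, so $p'$ is strictly higher than $p$. Since corridors are disjoint, we also have $pp'\not\subseteq Q'$. So $p$ is strictly higher than $p'$, a contradiction. Thus $pp'\subseteq Q=Q'$, and Lemma~\ref{hands} applies.
\end{proof}

\begin{lemma}\label{pockets}
All points in pockets can be served with $8(\cfl(4n,0)+1)$ colors.
\end{lemma}
\begin{proof}
Each type gets its own palette of $\cfl(4n,0)$ colors and one extra color. For a pocket $R$, let $R_\varepsilon$ be the closed simple polygon cut off from $R$ by the chord parallel to the window at a small distance $\varepsilon$. The strip $R\setminus R_\varepsilon$ is convex. If $R$ has no window, put $R_\varepsilon=R$.

For each pocket $R$ with exit $d_1$, take an optimal conflict-free guarding of $R_\varepsilon$. Put one guard of the extra color inside the strip. By Lemma~\ref{types}, this serves all of $R$.

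We treat the pockets with exit $d_2$ in almost the same way, but must keep the guard positions distinct. In a corridor $Q$ with two doors, cut off $R_{\varepsilon/2}$ for every pocket $R$ with exit $d_1$. The removed points are already served. The remaining simple polygon $Q^*$ avoids every $R_\varepsilon$ and has at most $2(n+4)$ vertices.

For a pocket $S$ with exit $d_2$, choose a small $\delta$ such that the chord bounding $S_\delta$ misses the vertices of $Q^*$. This chord meets $Q^*$ in at most one segment. So $S_\delta\cap Q^*$ is empty or is a simple polygon with at most $2n+10\le4n$ vertices. Guard this polygon optimally, and put one guard of the extra color inside $S\setminus S_\delta$. Again Lemma~\ref{types} excludes interference. Choosing the strip guards last makes all positions distinct.
\end{proof}

\subsection{Guarding the remaining points}

\begin{lemma}\label{traces}
The points of $P$ have $(m+h)^{O(1)}$ traces on any set $Y$ of $m$ points.
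\end{lemma}
\begin{proof}
Let $d$ be a door, and let $y\in Y$ lie off its line. The points of $d$ visible from $y$ form at most $h+1$ intervals. Indeed, each gap spans with $y$ a triangle that contains a hole, and these triangles have disjoint interiors.

Consider the lines through the doors, the lines through two points of $Y$, and the lines joining each $y$ to the endpoints of its intervals. Their arrangement has $(m+h)^{O(1)}$ faces of all dimensions. Fix one face $F$ and one junction or corridor $Q$, and let $p\in F\cap Q$.

The points $y$ with $py\subseteq Q$ form one of $O(m^{23})$ sets. Any other $y$ is visible from $p$ if and only if, for some door $d$ of $Q$ whose line misses $y$, the segment $py$ meets $d$ in a point $w$ such that
\[
\text{(i) } wy\subseteq P\qquad\text{and}\qquad\text{(ii) } pw\subseteq Q .
\]
The set of points $y$ that satisfy (i) depends only on $F$. So does the order of their crossing points $w$ along $d$. As $Q$ is simple, (ii) selects an interval of this order. This leaves $O(m^2)$ possibilities for each of the at most three doors of $Q$.
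\end{proof}

\begin{theorem}\label{additive}
For $h\ge2$ we have $\cfl(n,h)\le8\,\cfl(4n,0)+O(\log^2h)$. In particular, $\cfl(n,h)\in O(\log n+\log^2h)$.
\end{theorem}
\begin{proof}
Serve the pockets by Lemma~\ref{pockets}. Every remaining point lies in a junction or sees both doors of its corridor. Let $Z_c$ consist of one interior point of each junction trapezoid and one set from Lemma~\ref{twodoors} for each corridor with two doors. Then $|Z_c|\in O(h)$, and $Z_c$ sees all remaining points.

For any $T$ we can choose $Z_1,\dots,Z_T$ disjoint from each other and from the guards already placed. By Lemma~\ref{traces}, there are $(hT)^{O(1)}$ traces on their union. So Lemma~\ref{sample} applies with $T=\lceil C\log^2h\rceil$ for a large constant $C$. The last statement follows from $\cfl(n,0)\in O(\log n)$, see \cite{Betal}.
\end{proof}

\section{Lower Bounds}

\subsection{Strong guarding of monotone polygons}

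We start with the easier lower bound. Here visibility means l-visibility.

\begin{theorem}\label{strong}
For every $m$ there is a monotone orthogonal polygon with $6m+2$ vertices that needs at least $m/4$ colors in any strong guarding. Hence the worst case for monotone orthogonal polygons, and for simple orthogonal polygons, is $\Theta(n)$.
\end{theorem}
\begin{proof}
Put $a_k=k/(m+1)$, $b_k=8^k$ and $\eta_k=(a_{k+1}-a_k)/(b_k-2)$. Let $\delta>0$ be small. The polygon consists of the storeys $2k\le y\le 2k+2$ for $k=1,\dots,m$. In storey $k$ the right wall is $x=b_k$. The left wall is $x=a_k$ up to height $2k+1$, then $x=a_k-\delta$ up to height $2k+1+\eta_k$, and then $x=a_{k+1}$. So each storey has a small notch on the left.

\emph{Every point sees the top edge or the bottom edge.} Points with $x\ge1$ see the top edge vertically. Points of storey $k$ with $a_k\le x\le1$ see the bottom edge vertically. It remains to consider the points of the notch with $x<a_k$.

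The upward ray from $o_k=(a_k,2k+1)$ with $dx/dy=b_k-1$ reaches the top edge without touching another wall. So there is a $\mu>0$, independent of $\delta$, such that all notch points within distance $\mu$ of $o_k$ see the top edge along parallel rays. If $\delta$ is small enough, the other notch points with $x<a_k$ see the point $(1,2)$ on the bottom edge.

\emph{Each color occurs at most twice.} Suppose that two guards see the top edge. The line of sight of the lower one meets the horizontal cross-section through the higher one, in a point that sees both. So their colors differ. The same holds for the bottom edge.

\emph{At least $m/2$ guards are needed.} The corner $w_k=(a_k-\delta,2k+1)$ sees no point of an earlier storey. A line of sight from $w_k$ into a later storey satisfies $b_k-2\le dx/dy\le b_k$. So at a height $y>2k+2$, the corner $w_k$ sees only points with
\[
(b_k-2)(y-2k-1)\le x\le 1+b_k(y-2k-1).
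\]
For $j<k$ we have $1+b_j(2(k-j)+1)<b_k-2$. Therefore the ranges of $w_j$ and $w_k$ are disjoint above height $2k+2$. So a guard sees at most the corner of its own storey and one earlier corner.

This proves the lower bound. For the upper bound, give distinct colors to the $\lfloor n/4\rfloor$ guards of the orthogonal art gallery theorem \cite{OR}.
\end{proof}

\subsection{Butterfly polygons}

From now on visibility means r-visibility. Fix an integer $L\ge32$ and a prime $q$ with $L^{16}\le q\le2L^{16}$. Put
\[
\Sigma=\mathbb F_q^2,\qquad \tau=1/L,\qquad \theta=q^{-1/2}\le L^{-8}.
\]
We call $v=(x,y)\in\Sigma$ and $u=(a,b)\in\Sigma$ \emph{incident} if $y=ax+b$.

The \emph{butterfly network} has links in layers $0,\dots,L$ and switches on levels $1,\dots,L$. A link in layer $j$ is a pair of words $(u_1\dots u_j;\,v_{j+1}\dots v_L)$ over $\Sigma$. A switch on level $j$ is a pair $(u_1\dots u_{j-1};\,v_{j+1}\dots v_L)$. It has one \emph{input} from layer $j-1$ for each value of $v_j$, and one \emph{output} to layer $j$ for each value of $u_j$.

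A \emph{connection} consists of a switch, one of its inputs and one of its outputs. It is a \emph{room} if $v_j$ and $u_j$ are incident. A \emph{route} is a path from layer $0$ to layer $L$. It uses one connection on each level, and routes correspond bijectively to pairs $(u,v)\in\Sigma^L\times\Sigma^L$.

Choose a nondegenerate closed interval $I(w)$ for each word $w$ of length at most $L$, such that the intervals $I(wa)$, $a\in\Sigma$, are disjoint and lie in the interior of $I(w)$. We identify a room on level $j$ with the rectangle
\[
I(u_1\dots u_j)\times I(v_Lv_{L-1}\dots v_j).
\]
Let $B_L$ be the union of all rooms. For each route $\pi=(u,v)$ choose a point $p_\pi\in I(u_1\dots u_L)\times I(v_L\dots v_1)$. A room contains $p_\pi$ exactly if it lies on $\pi$.

Rooms on the same level are disjoint. Rooms on different levels are disjoint or cross like a plus sign. So the components of $B_L$ are orthogonal polygons, possibly with holes. There are at most $Lq^{2L+2}$ rooms, and therefore $2^{O(L\log L)}$ vertices.

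\begin{lemma}\label{rooms}
Let $\pi$ be a route that uses a room. A guard in $B_L$ sees $p_\pi$ if and only if it lies in a room on $\pi$.
\end{lemma}
\begin{proof}
It suffices to show that every rectangle $X\times Y\subseteq B_L$ lies in a single room. The maximal intervals $I(w)$ that do not contain $X$ are disjoint and closed. Since $X$ is connected, they do not cover it. So there is an $x\in X$ such that every interval $I(w)$ containing $x$ contains $X$. Choose $y\in Y$ in the same way. Any room containing $(x,y)$ then contains $X\times Y$.
\end{proof}

\subsection{Weighted networks}

We write $\|\cdot\|$ for the Euclidean norm and for the corresponding operator norm. The \emph{spread} of a nonnegative vector $\alpha\in\mathbb R^\Sigma$ is
\[
\sigma(\alpha)=\frac{\|\alpha\|_1}{q\|\alpha\|}\le1,\qquad\text{with }\sigma(0)=1.
\]
We call $\alpha$ \emph{wide} if $\sigma(\alpha)\ge4L\theta$.

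Let $A$ be the incidence matrix on $\Sigma\times\Sigma$, and let $M=A/q$. All row and column sums of $M$ equal $1$. We have $AA^T=qI+J-D$, where $J$ is the all-ones matrix and $D$ is block diagonal with all-ones blocks. As $D$ is positive semidefinite, $M$ has norm at most $\theta$ on vectors orthogonal to the all-ones vector. For nonnegative $\alpha,\beta$ this gives the usual mixing inequality
\begin{equation}\label{mix}
\alpha^TM\beta\le\bigl(\sigma(\alpha)\sigma(\beta)+\theta\bigr)\|\alpha\|\|\beta\|.
\end{equation}

\begin{definition}
A \emph{setting} assigns to each switch $N$ a nonnegative matrix $M_N$, with rows indexed by inputs and columns by outputs. It also declares each switch open or closed, subject to these rules.
\begin{enumerate}
\item If $N$ is \emph{open}, then $M_N$ arises from $M$ by replacing some entries, possibly none, by $0$.
\item If $N$ is \emph{closed}, then $M_N$ is $0$ on all rooms and $\|M_N\|\le\tau$.
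\end{enumerate}
The \emph{weight} of a route is $q^{-2L}$ times the product of the entries of its connections. The total weight of all routes is denoted by $Z$.
\end{definition}

If $M_N=M$ for all $N$, then $Z=1$. In every setting,
\begin{equation}\label{empty}
\text{the routes that use no room have total weight at most }\tau^L.
\end{equation}
Indeed, such routes have positive weight only if all their switches are closed. The closed switches of one level form a block matrix of norm at most $\tau$, and each layer has $q^{2L}$ links.

For a switch $N$, let $\alpha_N(v)$ be the total weight of the initial parts of routes that end at its input $v$. We include the factor $q^{-2L}$ here. Let $\beta_N(u)$ be the total weight of the final parts that start at its output $u$. The \emph{flow} through $N$ is
\[
Z(N)=\alpha_N^TM_N\beta_N .
\]
The flows on each level sum to $Z$. Note that $\alpha_N$ depends only on earlier levels and $\beta_N$ only on later levels.

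To \emph{close} a switch is to give it a matrix that satisfies rule 2. An open switch is \emph{essential} if every way of closing it strictly decreases its flow.

\begin{lemma}\label{close}
Let $N$ be open, write $\alpha=\alpha_N$ and $\beta=\beta_N$, and let $\alpha$ be wide.
\begin{enumerate}
\item We can close $N$ and keep at least a fraction $\tau/4$ of its flow.
\item If $N$ is essential, then $\sigma(\beta)>\tau/4$ and $Z(N)>\frac\tau2\sigma(\alpha)\|\alpha\|\|\beta\|$. In particular, $\beta$ is wide.
\end{enumerate}
The same holds with $\alpha$ and $\beta$ exchanged.
\end{lemma}
\begin{proof}
If $\alpha=0$ or $\beta=0$, the zero matrix keeps the whole flow. Otherwise define
\[
C(v,u)=\frac{\tau\beta(u)}{q\|\beta\|}
\]
for nonincident pairs, and $C(v,u)=0$ for incident pairs. This matrix is bounded entrywise by a rank-one matrix of norm $\tau$, so $\|C\|\le\tau$. For each $u$, the $q$ inputs incident with $u$ carry $\alpha$-weight at most $\sqrt q\,\|\alpha\|\le\|\alpha\|_1/2$. Hence
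\[
\alpha^TC\beta\ge\tfrac\tau2\,\sigma(\alpha)\|\alpha\|\|\beta\|.
\]
On the other hand, $\theta\le\tau\sigma(\alpha)/4$, so \eqref{mix} gives
\[
Z(N)\le\bigl(\sigma(\beta)+\tfrac\tau4\bigr)\sigma(\alpha)\|\alpha\|\|\beta\|.
\]
Both claims follow by comparing these bounds, using $\tau/4\ge4L\theta$. The argument is symmetric in inputs and outputs.
\end{proof}

A setting is \emph{stable} if every open switch is essential and has wide vectors $\alpha_N$ and $\beta_N$. Applying Lemma~\ref{close} in both directions shows that every open switch of a stable setting satisfies
\begin{equation}\label{stable}
Z(N)>\frac{\|\alpha_N\|\|\beta_N\|}{8L^2}.
\end{equation}

Closing one switch can make the vectors of many others narrow. The next lemma shows that this does no harm if we close switches in the right order.

\begin{lemma}\label{sweep}
Suppose that $\alpha_N$ is wide for every open switch $N$. By closing switches we can reach a stable setting of total weight at least $Z$. For any given level $j$, we can also reach a stable setting of total weight at least $\tau Z/4$ in which all switches on level $j$ are closed.
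\end{lemma}
\begin{proof}
Sweep through the levels in the order $L,\dots,1$. On each level, close every open switch that is not essential, without decreasing its flow. When we treat a level, its vectors $\alpha_N$ are still the original ones, and its vectors $\beta_N$ will not change during the rest of the sweep. So by Lemma~\ref{close}, after the sweep $\beta_N$ is wide for every open switch.

Now sweep in the opposite direction. Afterwards $\alpha_N$ is wide for every open switch. Continue alternating. Eventually a sweep closes nothing, and then the setting is stable. The total weight never decreases.

For the second statement, close all open switches on level $j$ when the first sweep reaches that level. Their vectors $\alpha_N$ are wide at this time, so we keep a fraction $\tau/4$ of the total weight.
\end{proof}

\subsection{Erasing colors}

Fix a conflict-free guarding of $B_L$ with $t\le L$ colors. A room \emph{has color} $c$ if it contains a guard of color $c$. A room may have several colors. A setting \emph{erases} $c$ if all rooms that have color $c$ have entry $0$. Closing switches preserves this property.

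A guard can lie in several rooms of a route, and we must first show that this is rare. Call a route $\pi$ \emph{sticky} if, for some color $c$, the point $p_\pi$ sees exactly one guard of color $c$ and this guard lies in at least two rooms on $\pi$.

\begin{lemma}\label{sticky}
In a stable setting, the sticky routes have total weight at most $Z/4$.
\end{lemma}
\begin{proof}
Call a room with switch $N$, input $v$ and output $u$ \emph{heavy} if
\[
M_N(v,u)\beta_N(u)>\frac1{8L^2}\sum_{u'}M_N(v,u')\beta_N(u').
\]
Heavy rooms occur only at open switches, and there are at most $8L^2$ of them for each input. So the matrix of the heavy entries of $N$ has row sums at most $8L^2/q$ and column sums at most $1$. Its norm is at most the geometric mean of these two bounds, which is less than $3L\theta$. By \eqref{stable}, the heavy rooms of $N$ carry weight at most $24L^3\theta Z(N)$. Summing over all switches, the routes that use a heavy room weigh at most $24L^4\theta Z\le Z/8$.

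Now consider sticky routes without heavy rooms. Fix the color $c$ and the level $j$ of the second room that contains the guard. Fix also the initial part of the route, up to its input on level $j$. This part determines the guard, since by Lemma~\ref{rooms} it is the only guard of color $c$ in the rooms visited so far. The guard lies in at most one room on level $j$, so the next connection is determined.

This connection is not heavy. So it carries at most a fraction $1/(8L^2)$ of the weight of all routes with this initial part. Summing over the initial parts and over the at most $L^2$ pairs $(c,j)$ gives at most $Z/8$.
\end{proof}

\begin{lemma}\label{erase}
Suppose that a stable setting erases $k$ colors and has total weight $Z>2\tau^L$. Then some stable setting erases $k+1$ of the $t$ colors and has total weight at least $Z/L^4$.
\end{lemma}
\begin{proof}
By \eqref{empty} and Lemma~\ref{sticky}, the routes that use a room and are not sticky weigh at least $Z/4$. For each such route $\pi$ the point $p_\pi$ is served by some color, and by Lemma~\ref{rooms} exactly one room on $\pi$ has this color. So there are a color $c$ and a level $j$ with the following property: the routes on which exactly one room has color $c$, and on which this room is on level $j$, weigh at least $Z/(4L^2)$. In particular, $c$ is not yet erased.

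We change the setting in three steps. Throughout, $Z(N)$, $\alpha_N$ and $\beta_N$ refer to the original setting.

\emph{Step 1.} On all levels other than $j$, set the entries of the rooms that have color $c$ to $0$. The total weight is still at least $Z/(4L^2)$.

\emph{Step 2.} As long as some open switch $N$ has current flow less than $Z(N)/(8L^3)$, close it with the zero matrix. Since $\sum_NZ(N)=LZ$, this loses at most $Z/(8L^2)$. So the total weight is still at least $Z/(8L^2)$.

Let $N$ be a switch that is still open, with current vectors $\alpha',\beta'$. So far entries have only decreased, so $\alpha'\le\alpha_N$ and $\beta'\le\beta_N$ entrywise. By \eqref{stable}, the current flow through $N$ is positive and at least $\|\alpha'\|\|\beta'\|/(64L^5)$. With \eqref{mix} we obtain
\[
\sigma(\alpha')\ge\sigma(\alpha')\sigma(\beta')\ge\frac1{64L^5}-\theta\ge4L\theta,
\]
where we used $\theta\le L^{-8}$ and $L\ge32$. Thus $\alpha'$ is wide at every open switch.

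\emph{Step 3.} Apply Lemma~\ref{sweep} and close all of level $j$. The resulting setting is stable. It erases $c$ as well as the previous $k$ colors. Its total weight is at least $Z/(32L^3)\ge Z/L^4$.
\end{proof}

\begin{theorem}\label{main}
Some component of $B_L$ needs at least $L/4$ colors in every conflict-free r-guarding. Consequently, $\cfr(n,h)\in\Omega(\log h/\log\log h)$ for $h\le n$.
\end{theorem}
\begin{proof}
Suppose that every component has a conflict-free guarding with the same $t$ colors, where we may assume $t\le L$. Together these form a conflict-free guarding of $B_L$.

Start with all switches open and $M_N=M$. All vectors $\alpha_N$ are constant and hence wide. So Lemma~\ref{sweep} gives a stable setting with $Z\ge1$. After $k$ applications of Lemma~\ref{erase} we have $Z\ge L^{-4k}$. This exceeds $2\tau^L=2L^{-L}$ as long as $4k\le L-1$. So we can erase $\lfloor(L-1)/4\rfloor+1$ different colors, and $t\ge L/4$.

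Since $B_L$ has $2^{O(L\log L)}$ vertices, we can choose $L\in\Omega(\log h/\log\log h)$ such that it has at most $h$ vertices. Then each component has at most $n$ vertices and at most $h$ holes.
\end{proof}

\section{Conclusions}

The doubly logarithmic bound for r-visibility is a feature of simple polygons. By Theorem~\ref{main} it already fails with $2^{(\log\log n)^{1+\varepsilon}}$ holes, for any $\varepsilon>0$. With line visibility, holes cost at most a constant factor and an additive $O(\log^2h)$ colors.

Our bounds for r-visibility are not tight. The worst case lies between $\Omega(\log n/\log\log n)$ and $O(\log^2n)$, and we conjecture that it is $(\log n)^{1+o(1)}$. Butterfly polygons with the present parameters cannot give more. Every room has a point that lies in no other room, and guards at these points, colored by level, form a conflict-free guarding of $B_L$ with $L$ colors.

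\end{document}
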